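\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{urlcolor=blue, citecolor=blue}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\gm}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of blow up on asymptotically Euclidean manifolds]
{A short proof of blow up for semilinear wave equations
on asymptotically Euclidean manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu and Wang on blow up and lifespan
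for semilinear wave equations on asymptotically Euclidean manifolds, for all
powers up to and including the Strauss exponent. Every lifespan bound is read
off from one integral inequality for the spatial integral of the solution.
That inequality comes from testing against solutions of
$\Delta_\gm\phi=\la^2\phi$ on large balls, which are estimated by two explicit
barriers. Integrable time-dependent damping of either sign is allowed, and the
nonradial part of the metric may decay like $r^{-1-\de}$ instead of
exponentially.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the blow up theorems and lifespan estimates
of Liu and Wang \cite{LW} for semilinear wave equations on asymptotically
Euclidean manifolds. A single argument covers the subcritical and critical
powers, with or without integrable damping.

Let $n\ge2$, and let $\gm=g_{jk}(x)dx^jdx^k$ be a Riemannian metric on $\R^n$
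whose coefficients have locally bounded derivatives up to order two. In polar
coordinates $x=r\omega$ we suppose that
\begin{equation}\label{g}
\gm=\gm_1+\gm_2,\qquad \gm_1=K^2(r)dr^2+r^2d\omega^2,
\end{equation}
where $K\in C^1([0,\infty))$ satisfies
\begin{equation}\label{g1}
K\simeq1,\qquad |K'(r)|\les(1+r)^{-1},
\end{equation}
and, for some $\de\in(0,1]$,
\begin{equation}\label{g2}
|g_{2,jk}|+|\nabla g_{2,jk}|\les r^{-1-\de},\qquad r\ge1.
\end{equation}
As usual, $X\les Y$ means $X\le CY$, and $X\simeq Y$ means $X\les Y\les X$.
These assumptions make $\gm$ uniformly elliptic, so its volume element $dV$ is
comparable to $dx$. The metrics of \cite{LW} form a subclass: there $K$ tends
to $1$ with further derivative bounds, and $\gm_2$ and $\nabla\gm_2$ decay
exponentially.

We study the Cauchy problem
\begin{equation}\label{nlw}
\begin{cases}
\pa_t^2u-\Delta_\gm u=|u|^p,\\
u(0,x)=\ep u_0(x),\quad u_t(0,x)=\ep u_1(x),
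\end{cases}
\end{equation}
with data such that
\begin{equation}\label{data}
u_0,u_1\in C_0^\infty(\{r\le R_0\}\subset\R^n),\qquad
u_0,u_1\ge0,\qquad (u_0,u_1)\not\equiv(0,0).
\end{equation}

For the flat metric, the threshold for global existence with small data is the
Strauss exponent $p_c(n)$, the positive zero of
\[
\gamma=\gamma(n,p)=2+(n+1)p-(n-1)p^2 .
\]
Blow up for $p<p_c(n)$ goes back to John \cite{John}, Glassey \cite{Glassey}
and Sideris \cite{Sideris}. For $p=p_c(n)$ it is due to Schaeffer
\cite{Schaeffer}, Yordanov-Zhang \cite{YZ} and Zhou \cite{Zhou}. For the upper
bounds of the lifespan see Lindblad \cite{Lindblad}, Takamura-Wakasa
\cite{TW}, Zhou-Han \cite{ZH}, Takamura \cite{Takamura} and the references
there.

For curved metrics, Wakasa-Yordanov \cite{WY1} treated the critical power for
exponentially decaying perturbations of the flat metric, and Liu-Wang
\cite{LW} added the long range radial part $\gm_1$. Their critical argument
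has three stages. One constructs entire solutions of
$\Delta_\gm\phi_\la=\la^2\phi_\la$ with bounds uniform in $\la$, integrates
them in $\la$ to get test functions with prescribed behavior in the light
cone, and runs the slicing iteration of \cite{AKT}. The method of
Ikeda-Sobajima-Wakasa \cite{ISW} replaces the third stage by a differential
inequality. Its variable coefficient versions \cite{SoWa,LLWW,LLTW,ITW} keep
the first two stages, and they take the lower bound from the subcritical
argument as an input.

The first theorem contains \cite[Theorem 1.1]{LW}. We write $X_T$ for the
space of compactly supported functions on $[0,T]\times\R^n$ that belong to
\[
C([0,T];\dot H^{1/2})\cap L^{\frac{2(n+1)}{n-1}}([0,T]\times\R^n).
\]

\begin{thm}\label{thm1}
Let $n\ge2$ and $1<p\le p_c(n)$, and assume \eqref{g}--\eqref{g2} and
\eqref{data}. There are $\ep_0,C_0>0$, depending only on $n,p,\gm$ and the
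data, such that the following holds for $0<\ep<\ep_0$. Problem \eqref{nlw} has
a unique weak solution $u\in X_T$ for some $T\ge1$, and the supremum $T_\ep$
of all such $T$ satisfies
\begin{equation}\label{life}
T_\ep\le
\begin{cases}
C_0\,\ep^{-2p(p-1)/\gamma},&1<p<p_c(n),\\
\exp\big(C_0\,\ep^{-p(p-1)}\big),&p=p_c(n).
\end{cases}
\end{equation}
If $n=2$ and $u_1\not\equiv0$, then also
\begin{equation}\label{life2}
T_\ep\le
\begin{cases}
C_0\,\ep^{-\frac{p-1}{3-p}},&1<p<2,\\
C_0\,\ep^{-1}(\ln\ep^{-1})^{-1/2},&p=2.
\end{cases}
\end{equation}
\end{thm}

\begin{rem}
The extension from exponential decay to polynomial short range decay of
$\gm_2$ was conjectured in \cite[Remark 1.2]{LW}. To our knowledge it is new.
The case $p=2$ of \eqref{life2}, which is not in \cite{LW}, matches Lindblad's
result \cite{Lindblad} for the flat metric.
\end{rem}

The proof rests on one inequality. With $F(t)=\int u(t,x)\,dV$, we show that
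\begin{equation}\label{key}
\int|u(t,x)|^p\,dV\ \ges\
t^{(n-1)(1-\frac p2)}\int_1^t s^{-\frac{(n+1)p}2}F(s)^p\,ds,\qquad t\ge1.
\end{equation}
The left side is $F''(t)$, so the inequality is closed, and all four lifespan
bounds follow by estimating the time that the last integral needs to double.
To prove \eqref{key} we compare $F(s)$ with $u(t)$ for each pair $s\le t$
separately. This calls for a solution of $\Delta_\gm\phi=s^{-2}\phi$ on one
ball only, and we take the one with boundary value $1$. It needs a sharp lower
bound near the center, but only a crude upper bound. Entire solutions and
their asymptotics, superposed test functions, Kato's lemma and the slicing
iteration are thereby all avoided.

Several ideas are borrowed. The functional $\int u\phi\,dV$ is from
Yordanov-Zhang \cite{YZ}, and the use of all small $\la$ for variable
coefficients is from Wakasa-Yordanov \cite{WY1}. For the flat metric and
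$n\ge4$, a close relative of \eqref{key} was derived in \cite{YZ} from the
Radon transform and a one-dimensional estimate of Hardy type, and it was
iterated in \cite{TW}. What we add is a derivation that needs no symmetry.
Barriers and Dirichlet problems on balls were used by Ikeda-Tu-Wang \cite{ITW}
to construct entire solutions for nonradial potentials on flat space; their
lower barrier is an exact radial solution, estimated by the Riccati argument
of \cite{LW}. Summing doubling times is a standard device for ordinary
differential inequalities.

We also consider the damped problem
\begin{equation}\label{dnlw}
\begin{cases}
\pa_t^2u-\Delta_\gm u+b(t)u_t=|u|^p,\\
u(0,x)=\ep u_0(x),\quad u_t(0,x)=\ep u_1(x).
\end{cases}
\end{equation}
For $0\le b\in L^1$, blow up was proved by Lai-Takamura \cite{LT} in the
subcritical case and by Wakasa-Yordanov \cite{WY2} in the critical case. The
second theorem, which contains \cite[Theorem 1.2]{LW}, has no sign condition.

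\begin{thm}\label{thm2}
Let $b\in L^1(\R_+)$. Then Theorem \ref{thm1} holds with \eqref{dnlw} in place
of \eqref{nlw}, and with $\ep_0$ and $C_0$ depending also on $b$.
\end{thm}

We prove Theorem \ref{thm2}, since Theorem \ref{thm1} is its case $b=0$. The
damping enters only through Gronwall's inequality and the multiplier
$m(t)=\exp\int_0^tb\simeq1$ of \cite{LT}. No change of the time variable is
needed.

\subsubsection*{Outline}
Section \ref{sec-lwp} records the standard local theory. The elliptic estimate
is proved in \S\ref{sec-ell}, the inequality \eqref{key} in \S\ref{sec-key},
and the lifespan bounds in \S\ref{sec-life}. The results quoted without proof
are the linear theory in Proposition \ref{linear} and three textbook facts
listed in \S\ref{sec-ell}. Implicit constants never depend on $\ep$, on $\la$,
or on the time variables, except that in \S\ref{sec-lwp} they may depend on
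$T$ and on the supports.

\section{Local well posedness}\label{sec-lwp}

Put $P=\pa_t^2+b(t)\pa_t-\Delta_\gm$ and $q=\frac{2(n+1)}{n-1}$. We call
$v\in X_T$ a weak solution of $Pv=f$ with data $(v_0,v_1)$ if, for every
$\varphi\in C^2_0(\R^n)$, the function $y(t)=\int v\varphi\,dV$ belongs to
$W^{2,1}(0,T)$ and
\begin{equation}\label{weak}
y''+by'=\int(v\Delta_\gm\varphi+f\varphi)\,dV,\quad
y(0)=\int v_0\varphi\,dV,\quad y'(0)=\int v_1\varphi\,dV.
\end{equation}
This is the usual formulation in distributions. Let
\[
\Gamma=\{(t,x):\operatorname{dist}_\gm(x,\{r\le R_0\})\le t\}.
\]

\begin{proposition}[Strichartz estimate and finite speed]\label{linear}
Let $T,R>0$. Let $v_0,v_1\in C_0^\infty(\R^n)$ and
$f\in L^{q'}([0,T]\times\R^n)$ be supported in $r\le R$. Then $Pv=f$ has a
unique weak solution $v\in X_T$ with data $(v_0,v_1)$, and for $t\le T$
\begin{equation}\label{stri}
\|v\|_{L^q([0,t]\times\R^n)}\le C_{T,R}\big(\|v_0\|_{\dot H^{1/2}}
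+\|v_1\|_{\dot H^{-1/2}}+\|f\|_{L^{q'}([0,t]\times\R^n)}\big).
\end{equation}
If the data are supported in $r\le R_0$ and $\supp f\subset\Gamma$, then
$\supp v\subset\Gamma$.
\end{proposition}

This is known. By finite speed of propagation one may make $\gm$ flat outside
a large ball. For $b=0$ and $f=0$ the estimate is Tataru's \cite{Tataru}, in
the form given in \cite[Proposition 5.4]{SW}, and it controls $(v,v_t)$ in
$C(\dot H^{1/2}\times\dot H^{-1/2})$ as well. Duhamel's formula, duality and
the Christ-Kiselev lemma \cite{CK} allow sources in
$L^{q'}+L^1\dot H^{-1/2}$. The term $bv_t$ is then absorbed by Gronwall's
inequality.

From now on we use the radial distance of $\gm_1$,
\[
\sigma=\int_0^rK(\tau)\,d\tau\simeq r .
\]

\begin{lem}\label{lwp}
For small $\ep$, problem \eqref{dnlw} has a weak solution in $X_1$. For every
$T$ it has at most one weak solution $u\in X_T$, and this solution satisfies
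\begin{equation}\label{supp}
\supp u(t)\subset\{\sigma\le t+R_1\},
\end{equation}
where $R_1\ge1$ depends only on $\gm$ and $R_0$.
\end{lem}

\begin{proof}
We have $\frac1{q'}=\frac1q+\frac2{n+1}$, and $(p-1)\frac{n+1}2\le q$ because
$p_c(n)<\frac{n+3}{n-1}$. So, for functions supported in a fixed compact set,
\[
\big\||u|^p-|v|^p\big\|_{L^{q'}}\les
(\|u\|_{L^q}+\|v\|_{L^q})^{p-1}\|u-v\|_{L^q}.
\]
By Proposition \ref{linear}, the Picard map is therefore a contraction on
\[
\{v:\supp v\subset\Gamma,\ \|v\|_{L^q([0,1]\times\R^n)}\le M\ep\}
\]
if $M$ is large and then $\ep$ is small. This gives existence.

Next, suppose that $z\in X_T$ has zero data and $|Pz|\le W|z|$ with
$W\in L^{(n+1)/2}$. Then $z=0$: divide $[0,T]$ into finitely many intervals on
which $W$ has small norm, and apply \eqref{stri} and H\"older's inequality to
them in turn. Taking for $z$ the difference of two solutions gives uniqueness.
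Now let $v$ solve $Pv=\mathbf 1_\Gamma|u|^p$ with the data of $u$. Then $v$
vanishes off $\Gamma$, so $z=u-v$ satisfies $|Pz|\le|u|^{p-1}|z|$. Hence $u=v$
and $\supp u\subset\Gamma$.

Finally, $|d\sigma|_\gm\le1+C(1+\sigma)^{-1-\de}$ by \eqref{g2}. The function
$\int_0^\sigma(1+C(1+\tau)^{-1-\de})^{-1}d\tau$ is thus $1$-Lipschitz for
$\gm$, and it differs from $\sigma$ by a bounded amount. This gives
$\sigma\le t+R_1$ on $\Gamma$.
\end{proof}

\section{Positive solutions to $\Delta_\gm\phi=\la^2\phi$ on large balls}
\label{sec-ell}

Put $\nu=\frac{n-1}2$, and let $D_L$ be the ball $\{\sigma<L\}$. We use three
facts from \cite[Theorems 6.14, 3.3 and 8.20]{GT}.
\begin{enumerate}
\item The problem $\Delta_\gm\phi=\la^2\phi$ in $D_L$, $\phi=1$ on $\pa D_L$,
has a unique solution $\phi\in C^2(\overline{D_L})$.
\item (Maximum principle.) If $(\Delta_\gm-\la^2)w\ge0$ in a bounded domain
and $w\le0$ on its boundary, then $w\le0$. In particular $\phi\ge0$.
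\item (Harnack's inequality.) A nonnegative solution of
$\pa_j(a^{jk}\pa_k\psi)=a\psi$ in a ball $B_{4\rho}$ satisfies
$\sup_{B_\rho}\psi\le C\inf_{B_\rho}\psi$, where $C$ depends only on $n$,
$\rho$, the ellipticity constant and the $L^\infty$ norms of the coefficients.
\end{enumerate}

\begin{lem}\label{ell}
There are constants $A\ge R_1$ and $c,\mu>0$ such that, for $0<\la\le1$ and
$L\ge3A/\la$, the solution in {\rm(1)} satisfies
\begin{align}
\phi&\le2e^{-\mu\la(L-\sigma)}&&\text{for }\sigma\le L,\label{upper}\\
\phi&\ge c(\la L)^{\nu}e^{-\la L}&&\text{for }\sigma\le2A/\la.\label{lower}
\end{align}
\end{lem}

\begin{proof}
\emph{Upper bound.} We have $\Delta_\gm=g^{jk}\pa_j\pa_k+\beta^k\pa_k$ with
$|\beta|\les(1+r)^{-1}$. For $\theta>0$, the function $v=\cosh(\theta\la r)$
satisfies $|\nabla^2v|+r^{-1}|\nabla v|\les\theta^2\la^2v$, since
$\sinh y\le y\cosh y$ for $y\ge0$. Hence $\Delta_\gm v\le\la^2v$ for a small
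fixed $\theta$. If $r_L$ is the radius of $D_L$, the maximum principle gives
\[
\phi\le\frac{\cosh(\theta\la r)}{\cosh(\theta\la r_L)}
\le2e^{-\theta\la(r_L-r)} .
\]
This is \eqref{upper}, because $r_L-r\simeq L-\sigma$.

\emph{Lower bound.} Let $z=\la\sigma$, so that $\la r\simeq z$. Let $A\ge2$ be
large enough that $r\ge1$ when $\sigma\ge A$. In the region $z\ge A$ put
\[
w=(\la r)^{-\nu}h(z),\qquad h(z)=e^z\big(1-A^\de z^{-\de}\big),\qquad
E=(\la r)^{-\nu}e^z .
\]
We claim that $w$ is a subsolution if $A$ is large. Until $A$ is fixed, the
implicit constants are independent of it. We have $|h|+|h'|+|h''|\les e^z$ and
\[
h''-h=\de A^\de z^{-1-\de}e^z\Big(2-\frac{1+\de}z\Big)
\ge\de A^\de z^{-1-\de}e^z .
\]
On radial functions,
\[
\Delta_{\gm_1}=r^{-2\nu}\pa_\sigma r^{2\nu}\pa_\sigma
=r^{-\nu}\pa_\sigma^2\,r^{\nu}-r^{-\nu}(r^\nu)_{\sigma\sigma},
\]
and $r^{-\nu}(r^\nu)_{\sigma\sigma}=O(r^{-2})=O(\la^2z^{-2})$ by \eqref{g1}.
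Therefore
\[
(\Delta_{\gm_1}-\la^2)w\ge\la^2E\big(\de A^\de z^{-1-\de}-Cz^{-2}\big).
\]
The coefficients of $\Delta_\gm-\Delta_{\gm_1}$ are $O(r^{-1-\de})$ by
\eqref{g2}. Also $|\nabla w|+|\nabla^2w|\les\la E$, because
$r^{-1}\les\la\le1$. So
\[
|(\Delta_\gm-\Delta_{\gm_1})w|\les\la r^{-1-\de}E\les\la^2z^{-1-\de}E .
\]
Altogether $(\Delta_\gm-\la^2)w\ge\la^2z^{-1-\de}E\,(\de A^\de-C)$, which is
nonnegative for a large $A\ge R_1$. We fix such an $A$.

The function $w$ vanishes on $z=A$. On $\pa D_L$ it equals a constant $w_L$
with $0<w_L\les(\la L)^{-\nu}e^{\la L}$. The maximum principle in the annulus
between these two spheres gives $\phi\ge w/w_L$. As $w\simeq1$ on $z=2A$, we
obtain \eqref{lower} on that sphere.

To pass inside, note that $\psi(y)=\phi(y/\la)$ solves
$\pa_j(a^{jk}\pa_k\psi)=a\psi$, where $a=(\det\gm)^{1/2}(y/\la)$ and
$a^{jk}=a\,g^{jk}(y/\la)$. These coefficients are bounded and elliptic
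uniformly in $\la$. In the variable $y$, the ball $\{z\le2A\}$ has radius
$\simeq1$ and lies at distance $\ges1$ from $\pa D_L$. Harnack's inequality,
applied along a chain of boundedly many balls, extends \eqref{lower} to all of
this ball.
\end{proof}

\section{The integral inequality}\label{sec-key}

\begin{lem}\label{ode}
Let $\la\ge0$. Suppose that $y\in W^{2,1}(0,t)$ satisfies
$y''+by'\ge\la^2y$ and $y(0),y'(0)\ge0$. Then $y\ge0$, and
\[
y(t)\ge e^{-\|b\|_{L^1}}\cosh(\la(t-s))\,y(s),\qquad 0\le s\le t.
\]
\end{lem}

\begin{proof}
Integrating $(my')'\ge\la^2my$ twice gives $y_-(\tau)\le C\int_0^\tau y_-$ for
the negative part of $y$. So $y\ge0$ by Gronwall's inequality, and then
$y'\ge0$. The function $Y=y'+\la y$ thus satisfies $Y'\ge(\la-|b|)Y$. Hence,
for $\tau\ge s$,
\[
(e^{\la\tau}y)'=e^{\la\tau}Y(\tau)
\ge e^{-\|b\|_{L^1}}\la\,e^{\la(2\tau-s)}y(s).
\]
Integration over $[s,t]$ gives
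$y(t)\ge\big(e^{-\la(t-s)}+e^{-\|b\|_{L^1}}\sinh(\la(t-s))\big)y(s)$, which
implies the claim.
\end{proof}

Let $u\in X_T$ be a weak solution of \eqref{dnlw}, and put
\[
F(t)=\int u\,dV,\qquad N(t)=\int|u|^p\,dV,\qquad
Z(t)=\int_1^ts^{-\frac{(n+1)p}2}F(s)^p\,ds .
\]
In \eqref{weak} we may use any function that is $C^2$ near the support of $u$,
after cutting it off. The choice $\varphi=1$ gives $(mF')'=mN$, and so
\begin{equation}\label{F}
F(t)\ges\ep\int(u_0+tu_1)\,dV+\int_0^t(t-s)N(s)\,ds .
\end{equation}
In particular $F\ge0$. We now prove \eqref{key}.

\begin{proposition}\label{main}
For almost every $t\in[1,T]$ we have $N(t)\ges t^{(n-1)(1-p/2)}Z(t)$.
\end{proposition}

\begin{proof}
Fix $1\le s\le t$. Let $\phi$ be the function of Lemma \ref{ell} with
$\la=1/s$ and $L=t+3As$. By \eqref{supp}, $u(\tau)$ is supported inside $D_L$
for $\tau\le t$, and in $\{\sigma\le2As\}$ for $\tau\le s$. On the latter set
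\eqref{lower} gives
\[
\phi\ge\eta:=c\,e^{-3A}(t/s)^\nu e^{-t/s}.
\]
The function $H(\tau)=\int u(\tau)\phi\,dV$ satisfies
\[
H''+bH'=\la^2H+\int|u|^p\phi\,dV\qquad\text{on }[0,t],
\]
with $H(0),H'(0)\ge0$. By Lemma \ref{ode}, $H\ge0$ and $H(t)\ges e^{t/s}H(s)$.
The difference $y=H-\eta F$ also has nonnegative data, and on $[0,s]$
\[
y''+by'=\la^2H+\int|u|^p(\phi-\eta)\,dV\ge0 .
\]
So $H(s)\ge\eta F(s)$, by Lemma \ref{ode} with $\la=0$. Combining the two
bounds and using \eqref{upper}, we get
\begin{equation}\label{two}
(t/s)^\nu F(s)\les H(t)\les\int|u(t,x)|\,e^{-\mu(t+R_1-\sigma)/s}\,dx .
\end{equation}

It remains to take the $L^p$ norm in $s$. For $0<\rho<t+R_1$, let $U(\rho)$ be
the integral of $|u(t)|$ over the sphere $\{\sigma=t+R_1-\rho\}$, and let
$U(\rho)=0$ for larger $\rho$. These spheres have area $\les t^{n-1}$, so
H\"older's inequality gives
\[
\|U\|_{L^p(0,\infty)}^p\les t^{(n-1)(p-1)}N(t).
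\]
By \eqref{two},
\[
t^\nu s^{-\nu-1}F(s)\les\frac1s\int_0^\infty U(\rho)e^{-\mu\rho/s}\,d\rho
=\int_0^\infty U(s\xi)e^{-\mu\xi}\,d\xi .
\]
By Minkowski's inequality, the norm of the right side in $L^p(ds)$ is at most
$\|U\|_{L^p}\int_0^\infty\xi^{-1/p}e^{-\mu\xi}d\xi$, and this integral is
finite since $p>1$. As $\nu+1=\frac{n+1}2$, we conclude that
$t^{\nu p}Z(t)\les t^{(n-1)(p-1)}N(t)$, which is the assertion.
\end{proof}

\section{Blow up in the subcritical and critical cases}\label{sec-life}

By Lemma \ref{lwp}, it remains to bound $T$ for a weak solution $u\in X_T$. We
may assume $T\ge4$ and $\ep\le1/2$. Recall that $\gamma\ge0$, with equality
exactly when $p=p_c(n)$. By \eqref{F} and \eqref{data},
\begin{equation}\label{Z}
Z(t)\ge Z(2)\ges\ep^p,\qquad 2\le t\le T.
\end{equation}

\subsection{Doubling times}

\begin{lem}\label{double}
Let $\kappa(t)=t^{\gamma/2}Z(t)^{p-1}$. For $2\le t_0<T$,
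\begin{equation}\label{log}
\ln(T/t_0)\les\kappa(t_0)^{-1}+\kappa(t_0)^{-\frac1{2p+1}} .
\end{equation}
\end{lem}

\begin{proof}
Let $2\le\tau<t\le T$. Insert Proposition \ref{main} into \eqref{F}, keep only
the interval $\frac{t+\tau}2\le s\le t$, and use that $Z$ is increasing. This
gives $F(t)\ges Z(\tau)\,t^{(n-1)(1-p/2)}(t-\tau)^2$. Since
\[
p\Big((n-1)\big(1-\tfrac p2\big)+2\Big)-\frac{(n+1)p}2=\frac\gamma2-1,
\]
it follows that
\[
Z'(t)\ges Z(\tau)^p\,t^{\gamma/2-1}(1-\tau/t)^{2p}
\ge\kappa(\tau)Z(\tau)\,t^{-1}(1-\tau/t)^{2p}.
\]
We integrate from $\tau$ to $t$. With $\ell=\ln(t/\tau)$, the result is
\[
\frac{Z(t)-Z(\tau)}{Z(\tau)}\ges\kappa(\tau)\int_0^\ell(1-e^{-\xi})^{2p}\,d\xi
\ges\kappa(\tau)\min(\ell,\ell^{2p+1}).
\]
Thus, whenever $Z(t)\le2Z(\tau)$,
\begin{equation}\label{step}
\ln(t/\tau)\les\kappa(\tau)^{-1}+\kappa(\tau)^{-\frac1{2p+1}} .
\end{equation}
Divide $[t_0,T]$ at the finitely many times $t_j$ with $Z(t_j)=2^jZ(t_0)$, and
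apply \eqref{step} to each piece. Since
$\kappa(t_j)\ge2^{j(p-1)}\kappa(t_0)$, the right sides are bounded by two
geometric series, whose sum gives \eqref{log}.
\end{proof}

\subsection{The subcritical case}
Taking $t_0=T/2$ in \eqref{log}, we find $\kappa(T/2)\les1$, that is,
\begin{equation}\label{sub}
T^{\gamma/2}Z(T/2)^{p-1}\les1 .
\end{equation}
By \eqref{Z}, this implies $T^{\gamma/2}\ep^{p(p-1)}\les1$, which is the first
bound in \eqref{life}.

Now let $n=2$ and $u_1\not\equiv0$. Then $F(s)\ges\ep s$ by \eqref{F}, so
\[
Z(T/2)\ges\ep^p\int_1^{T/2}s^{-p/2}\,ds .
\]
For $1<p<2$ we have $\frac\gamma2+(p-1)(1-\frac p2)=p(3-p)$, and \eqref{sub}
gives $T^{3-p}\ep^{p-1}\les1$. For $p=2$ it gives $\ep^2T^2\ln(T/2)\les1$. In
that case either $T\le2\ep^{-1/2}$ or $\ep^2T^2\ln\ep^{-1}\les1$, and each
alternative implies $T\les\ep^{-1}(\ln\ep^{-1})^{-1/2}$. This proves
\eqref{life2}.

\subsection{The critical case}
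Take $t_0=2$ in \eqref{log}. By \eqref{Z} we have
$\kappa(2)\ges\ep^{p(p-1)}$, and so $\ln T\les\ep^{-p(p-1)}$. This is the
second bound in \eqref{life}. Theorems \ref{thm1} and \ref{thm2} are proved.
\qed

\end{document}
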